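\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\numberwithin{equation}{para}

\newcommand\orb{\mathfrak M}
\newcommand\torb{\widetilde{\mathfrak M}}
\newcommand\ZZ{\mathbb Z}
\newcommand\voct{V_{\rm oct}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\wt{wt}

\title[Volume and homology for hyperbolic $3$-orbifolds]
{Volume and homology for hyperbolic $3$-orbifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shalen. Suppose that a closed,
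orientable, hyperbolic $3$-orbifold $\orb$ has a link as singular set, and
that $\orb$ and its two-sheeted coverings have irreducible underlying
manifolds. Then upper bounds of $1.72$, $1.22$ and $0.61$ on $\vol\orb$ force
$\dim H_1(\orb;\ZZ_2)$ to be at most $13$, $11$ and $7$ respectively. No
assumption on triangle subgroups is needed. The simplification comes from
measuring each side of a system of tori by the second homology that it carries
in the ambient manifold.
\end{abstract}

\maketitle

\section{Introduction}

By the Margulis lemma, closed hyperbolic $3$-orbifolds of bounded volume have
first homology of bounded rank, but the constants obtained in this way are
very large. For manifolds of small volume, good bounds on mod $2$ homology
were found by Agol, Culler and Shalen \cite{ACS,CS1,CS2}. Shalen \cite{Sh1}
extended such bounds to orbifolds whose underlying manifolds are irreducible.
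Our purpose is to give short proofs of the three results announced in
\cite{Sh1}. We keep the letters used there, and we write $|\orb|$ for the
underlying manifold of an orientable $3$-orbifold $\orb$.

The first result reduces the problem to one about underlying manifolds.

\begin{propA}
Every closed, connected, orientable $3$-orbifold $\orb$ with a link as
singular set has a covering $\torb$ of degree $1$ or $2$ for which
\[
\dim H_1(\orb;\ZZ_2)\le 1+\dim H_1(|\orb|;\ZZ_2)+\dim H_1(|\torb|;\ZZ_2).
\]
\end{propA}

The second contains nearly all of the difficulty.

\begin{propB}
Suppose that the closed, orientable, hyperbolic $3$-orbifold $\orb$ has
irreducible underlying manifold $M$, and put $h=\dim H_1(M;\ZZ_2)$. If
$\vol\orb<0.915$ then $h\le3$. When the singular set is a link, the following
also hold:
\begin{itemize}
\item if $\vol\orb\le1.22$ then $h\le3$;
\item if $\vol\orb<1.83$ then $h\le5$;
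\item if $\vol\orb\le3.44$ then $h\le7$.
\end{itemize}
\end{propB}

Together they give the main theorem.

\begin{propC}
Suppose that the closed, orientable, hyperbolic $3$-orbifold $\orb$ has a link
as singular set, and that $\orb$ and all its two-sheeted coverings have
irreducible underlying manifolds. Then
\[
\dim H_1(\orb;\ZZ_2)\le
\begin{cases}
13&\text{if }\vol\orb\le1.72,\\
11&\text{if }\vol\orb\le1.22,\\
7&\text{if }\vol\orb\le0.61.
\end{cases}
\]
\end{propC}

In \cite{Sh1} the first of these bounds is $15$; the value $13$ appears in
Proposition F of Shalen's later monograph \cite{Sh2}. Both works exclude
embedded negative turnovers in Proposition B and hyperbolic triangle subgroups
in Proposition C, and we need neither hypothesis. Futer and Shalen \cite{FS}
have recently replaced much of \cite{Sh2} by stronger results with simpler
proofs. Their main theorems concern volumes below $0.611$, and they note that
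the bounds on orbifold homology are not among the results replaced. We know of
no proof of Proposition C other than the one in \cite{Sh1,Sh2}.

The strategy for Proposition B is Shalen's. If $M$ is hyperbolic, the results
for manifolds apply. Otherwise one divides $M$ along incompressible tori into
two homologically large sides, choosing the tori to meet the singular set as
little as possible. The inequality of Agol, Storm and Thurston \cite{AST} then
bounds the volume from below unless the sides contain large $I$-bundles, and
such $I$-bundles can be used to find better tori.

In \cite{Sh1} the two sides are kept connected, and the size of a side $K$ is
$\dim H_1(K;\ZZ_2)$. This number can fall when $K$ is enlarged. Each change of
the tori therefore has to be identified precisely and its effect on both sides
computed, which leads to the case analysis of \cite[Sections 6--8]{Sh1}. We
use instead
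\[
s(K)=\operatorname{rank}\bigl(H_2(K;\ZZ_2)\to H_2(M;\ZZ_2)\bigr),
\]
and we allow the sides to be disconnected. The number $s(K)$ is monotone under
inclusion, and components lying in balls or solid tori contribute nothing to
it. Spheres and compressible tori can thus be discarded whenever they appear
(Lemma \ref{discard}). An $I$-bundle can be handed from one side to the other
at a cost of at most $1$, without our knowing its topological type or that of
what remains (Lemma \ref{transfer}). A single construction supplies the
initial tori, whether or not $M$ is a graph manifold (Proposition
\ref{exists}). Separately, we prove Proposition A by an elementary argument in
place of the Smith inequalities.

Sections \ref{prelim} and \ref{bundle} collect the results that we quote. All
are published theorems about manifolds, and the volume estimates among them
are also used in \cite{Sh1}. We use no result of \cite{Sh1,Sh2,FS}. Sections
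\ref{tori} and \ref{least} contain the main argument. Proposition B is proved
in Section \ref{underlying}, and Propositions A and C in Section \ref{last}.

\section{Conventions and preliminaries}\label{prelim}

\begin{para}
All homology has $\ZZ_2$ coefficients. For a space $X$ we put
$h(X)=\dim H_1(X)$, and we let $c(X)$ be the number of its components. Fraktur
letters denote orbifolds, and $\pi_1(\orb)$ and $H_1(\orb)$ are meant in the
orbifold sense. For subsets of $|\orb|$, the symbols $\pi_1$, $H_*$ and $\chi$
have their ordinary meanings. Submanifolds are tame and may be disconnected,
and links may be empty. If $K$ is a compact $3$-dimensional submanifold of a
closed $3$-manifold $M$, we put $K'=\overline{M-K}$.
\end{para}

\begin{para}
Let $\orb$ be a closed orientable $3$-orbifold with singular set $\Sigma$. We
take every compact surface $S\subset|\orb|$ to be in general position: it
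misses the vertices of $\Sigma$, is transverse to the rest of $\Sigma$, and
has boundary disjoint from $\Sigma$. Its \emph{weight} $\wt S$ is the number
of points of $S\cap\Sigma$. We write $e(S)$ for the negative of its orbifold
Euler characteristic. If $p_x\ge2$ is the order of the singular point $x$,
then
\begin{equation}\label{euler}
e(S)=-\chi(S)+\sum_{x\in S\cap\Sigma}\Bigl(1-\frac1{p_x}\Bigr)
\ge-\chi(S)+\frac{\wt S}2 .
\end{equation}
The quantity $e$ is additive when surfaces are glued along boundary curves.
\end{para}

\begin{para}\label{quoted}
Let $\voct=3.6638\ldots$ be the volume of the regular ideal octahedron. We use
the following facts about a complete, orientable, hyperbolic $3$-manifold $N$
of finite volume.
\begin{enumerate}[(a)]
\item If $N$ is closed and $\vol N$ is at most $1.22$, $3.08$ or $3.44$, then
$h(N)$ is at most $3$, $5$ or $7$ respectively (\cite[Theorem 1.1]{ACS},
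\cite[Theorem 1.2]{CS1}, \cite[Theorem 1.7]{CS2}).
\item If $N$ has a cusp then $\vol N>2.02$ \cite{CM}.
\item If $N$ has at least two cusps then $\vol N\ge\voct$. For two cusps this
is \cite[Theorem 3.6]{Agol}; the general case follows because hyperbolic Dehn
filling decreases volume \cite{Th}.
\item If $N$ has exactly one cusp and $\vol N\le5.06$, then $h(N)\le5$
\cite[Theorem 6.7]{CDS}.
\end{enumerate}
\end{para}

By geometrization \cite{BBBMP}, a closed, orientable, irreducible $3$-manifold
$M$ can be cut along a possibly empty system of incompressible tori into
Seifert fibered pieces and finite-volume hyperbolic pieces. The total volume
of the hyperbolic pieces is $V_{\rm tet}\|M\|$, where $\|M\|$ is the Gromov
norm and $V_{\rm tet}$ is the volume of the regular ideal tetrahedron
\cite{Soma,Th}. The argument for the next lemma is credited to Agol in
\cite{Sh1}.

\begin{lemma}\label{gromov}
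If $\orb$ is a closed, orientable, hyperbolic $3$-orbifold and $M=|\orb|$ is
irreducible, then the hyperbolic pieces of $M$ have total volume at most
$\vol\orb$.
\end{lemma}

\begin{proof}
By Selberg's lemma $\orb$ has a manifold covering $N$ of some finite degree
$n$. The induced map $N\to M$ has degree $n$, so
$nV_{\rm tet}\|M\|\le V_{\rm tet}\|N\|=\vol N=n\vol\orb$.
\end{proof}

\section{The characteristic $I$-bundle and volume}\label{bundle}

\begin{para}\label{ast}
Let $N$ be a closed, orientable, hyperbolic $3$-manifold, and let $X$ be
obtained by cutting $N$ along a closed, two-sided, incompressible surface. The
characteristic submanifold of $X$ \cite{JS,Jo} consists of solid tori and of
$I$-bundles that meet $\partial X$ in their horizontal boundaries. Its
frontier consists of essential annuli. Let $W$ be the union of those
$I$-bundles that have negative Euler characteristic. We need two facts.
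\begin{enumerate}[(a)]
\item If a finite group acts on $X$, then $W$ may be chosen invariant. This is
the equivariant torus decomposition \cite[Theorem 8.6]{MS}, applied to the
double of $X$ with the reflection adjoined to the group.
\item $\vol N\ge-\voct\,\chi(\overline{X-W})$. This is
\cite[Theorem 9.1]{AST}, which incorporates Miyamoto's estimate \cite{Mi}. It
is stated there for the guts of $X$, which have the same Euler characteristic
as $\overline{X-W}$.
\end{enumerate}
In (b) the surface may be disconnected: parallel copies do not affect the
guts, and least-area representatives of disjoint non-parallel components are
disjoint \cite{FHS}.
\end{para}

We pass these facts to a quotient. Orbifold versions of \ref{ast}(b) are well
known; see \cite[Section 2.3]{AMMRV}, \cite[Section 5]{Sh1} and \cite{FS}, the
last of which also works equivariantly in a manifold covering. We record only
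the few properties that we use.

\begin{proposition}\label{pages}
Let $\orb$ be a closed, orientable, hyperbolic $3$-orbifold. Let
$K\subset|\orb|$ be a compact $3$-submanifold whose boundary $T$ is a
non-empty union of tori, each of positive weight. Assume that
\begin{itemize}
\item[$(*)$] whenever a disk $D$ of weight at most $1$ meets $T$ exactly in
$\partial D$, the curve $\partial D$ bounds a disk of weight at most $1$ in
$T$.
\end{itemize}
Then each of $K$ and $K'$ contains a finite family of disjoint, compact,
connected $3$-submanifolds, called \emph{pages}, with the following
properties. For a page $P$, put $\partial_hP=P\cap T$ and
$\partial_vP=\overline{\partial P-\partial_hP}$.
\begin{enumerate}[(1)]
\item Each component of $\partial_vP$ is properly embedded in $K$ or $K'$. It
is an annulus of weight $0$ or a disk with two singular points of order $2$,
and so has $e=0$.
\item We have $e(\partial_hP)>0$, and no boundary curve of $\partial_hP$
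bounds a disk of weight at most $1$ in $T$.
\item Either $\partial_hP$ is connected, or it has two components and each of
them carries $\pi_1(P)$. In both cases $\dim H_2(P,\partial_vP)\le1$.
\item Let $G_K$ and $G_{K'}$ be the closures of what remains of $K$ and $K'$
when their pages are removed. Every component of $\partial G_K$ or
$\partial G_{K'}$ has $e\ge0$, and
\[
\vol\orb\ge\frac{\voct}2\bigl(e(\partial G_K)+e(\partial G_{K'})\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\to\orb$ be a finite regular manifold covering, with group $\Gamma$. By
(\ref{euler}), the components of the preimage $\widetilde T$ of $T$ have
negative Euler characteristic.

Suppose that $\widetilde T$ is compressible. The equivariant loop theorem
\cite{MY} gives a compressing disk $\widetilde D$ that is equal to or disjoint
from each of its translates. Replacing $\widetilde D$ by a parallel copy, we
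may assume that its stabilizer preserves its sides, and so acts on it by
rotations. Its image is then a disk $D$ as in $(*)$. The preimage of the disk
in $T$ supplied by $(*)$ is a union of disks in $\widetilde T$, one of which
is bounded by $\partial\widetilde D$. This is a contradiction.

We may therefore apply \ref{ast} to $N$ cut along $\widetilde T$. Choose $W$
to be $\Gamma$-invariant, and define the pages to be the components of
$W/\Gamma$. A component of $\partial_vP$ is the quotient of an essential
annulus by a finite orientation-preserving group, which gives (1). The
horizontal boundary of each component of $W$ has negative Euler
characteristic, and its boundary curves bound no disks in $\widetilde T$. This
gives (2).

For (3), put $F=\partial_hP$. The orbifold fundamental group of $P$ acts on
the universal covering $U\times I$ of a component of $W$, and permutes
$U\times\{0\}$ and $U\times\{1\}$. The stabilizer of either is the orbifold
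fundamental group of the corresponding component of $F$. Thus either $F$ has
two components and these stabilizers have index $1$, or $F$ is connected and
they have index $2$. The ordinary fundamental groups are quotients of the
orbifold ones. Hence each component of $F$ carries $\pi_1(P)$ in the first
case, and $F$ carries a subgroup of index at most $2$ in the second. In both
cases the exact sequence
\[
H_1(F)\to H_1(P)\to H_1(P,F)\to\widetilde H_0(F)
\]
gives $\dim H_1(P,F)\le1$. By duality, $H_2(P,\partial_vP)\cong H^1(P,F)$.

For (4), note that the components of $G_K\cap T$ are subsurfaces of tori, and
that by (2) any disk among them has weight at least $2$. They therefore have
$e\ge0$. By (1), so does every component of $\partial G_K$, and the same
applies to $K'$. Finally,
\[
-\chi(\overline{X-W})=-\tfrac12\chi\bigl(\partial(\overline{X-W})\bigr)
=\tfrac12|\Gamma|\bigl(e(\partial G_K)+e(\partial G_{K'})\bigr),
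\]
so the inequality is \ref{ast}(b) divided by $|\Gamma|$.
\end{proof}

\section{Splitting a $3$-manifold along tori}\label{tori}

In this section $M$ is a closed, connected, orientable, irreducible
$3$-manifold, and $m$ is a positive integer.

\begin{definition}
For a compact $3$-submanifold $K\subset M$, let $s(K)$ be the rank of
$H_2(K)\to H_2(M)$. We call $(K,K')$ an \emph{$m$-splitting} if every
component of $\partial K$ is an incompressible torus, $s(K)\ge m$ and
$s(K')\ge m$.

The image of $H_2(K)$ is the sum of the images for the components of $K$. For
$L\subset K$, the exact sequence of the pair gives
\begin{equation}\label{monotone}
s(L)\le s(K)\le s(L)+\dim H_2(K,L).
\end{equation}
\end{definition}

\begin{lemma}\label{count}
If $\partial K$ is a non-empty union of tori, then
\[
h(M)\le s(K)+h(K')\qquad\text{and}\qquad h(K')=s(K')+c(K)+c(K')-1 .
\]
\end{lemma}

\begin{proof}
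Duality gives $s(M)=h(M)$ and $H_2(M,K)\cong H^1(K')$, so the inequality is a
case of (\ref{monotone}). Since $H_3(M,K')\cong H^0(K)$, the exact sequence
\[
0\to H_3(M)\to H_3(M,K')\to H_2(K')\to H_2(M)
\]
gives $\dim H_2(K')=s(K')+c(K)-1$. Since $\chi(K')=0$, we also have
$h(K')=c(K')+\dim H_2(K')$.
\end{proof}

\begin{lemma}\label{discard}
Suppose that $\partial K$ consists of spheres and tori, and that
$s(K),s(K')\ge m$. Then $M$ has an $m$-splitting whose tori are among the
components of $\partial K$.
\end{lemma}

\begin{proof}
Suppose that a component $S$ of $\partial K$ is a sphere or a compressible
torus. As $M$ is irreducible, $S$ bounds a compact submanifold $V$ that is a
solid torus or lies in a ball. Thus $s(V)=0$. Every component of $K$ or $K'$
lies in $V$ or in $V'$, and those in $V$ contribute nothing to $s(K)$ or
$s(K')$. Assign all of $V$ to the side that is adjacent to $S$ from outside
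$V$. This deletes $S$, together with any other components of $\partial K$ in
$V$, and decreases neither $s(K)$ nor $s(K')$. Repeat until only
incompressible tori remain.
\end{proof}

\begin{proposition}\label{exists}
Suppose that $h(M)\ge4m$, and that every hyperbolic piece $V$ of $M$ has
exactly one cusp and satisfies $h(V)\le3m$. Then $M$ has an $m$-splitting.
\end{proposition}

\begin{proof}
Let $\Pi$ be a pair of pants. Every orientable Seifert fibered space can be
cut along tori, not necessarily incompressible, into solid tori and copies of
$\Pi\times S^1$. Indeed, the base can be cut into disks with at most one
singular point and pairs of pants and M\"obius bands with none, and the part
over a M\"obius band can be refibered over a disk with two singular fibers.

So $M$ can be cut along tori into \emph{blocks}, each of which is a copy of
$\Pi\times S^1$ or an \emph{end}: a manifold $V$ bounded by one torus, with
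$h(V)\le3m$. Thicken each cutting torus to $T^2\times I$, and divide this into
a copy of $\Pi\times S^1$ and a solid torus. Now no block is glued to itself,
and there is at least one end.

Call a proper union of blocks $K$ \emph{good} if $K$ and $K'$ are connected
and $s(K)\ge m$. If $V_0$ is an end then $V_0'$ is good, since Lemma
\ref{count} gives $s(V_0')\ge h(M)-h(V_0)\ge m$. Choose a good $K$ that is
minimal under inclusion, and a block $V\subset K$ adjacent to $K'$. We claim
that $s(K)\le3m-1$.

If $V$ is an end then $K=V$, and Lemma \ref{count} gives
$s(K)=h(V)-1\le3m-1$. Otherwise $V=\Pi\times S^1$, and $L=\overline{K-V}$
meets $V$ in at most two of its three boundary tori. Thus $L$ has at most two
components, each adjacent to $V$. Since $K'\cup V$ is connected, each of them
has connected complement, and so has $s\le m-1$ by the minimality of $K$. By
the K\"unneth formula, $H_2(K,L)\cong H_2(V,V\cap L)$ has dimension $2$ if $L$
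is empty and $1$ otherwise. Hence (\ref{monotone}) gives
$s(K)\le2(m-1)+2\le3m-1$, and the claim is proved.

As $K$ and $K'$ are connected, Lemma \ref{count} now gives
$s(K')\ge h(M)-s(K)-1\ge m$. Lemma \ref{discard} completes the proof.
\end{proof}

\section{Tori of least weight in the underlying space}\label{least}

In this section $\orb$ is a closed, orientable, hyperbolic $3$-orbifold with
singular set $\Sigma$, and $M=|\orb|$ is irreducible.

\begin{para}\label{weight}
The \emph{weight} of an $m$-splitting $(K,K')$ is $\wt\partial K$. Every torus
of a splitting meets $\Sigma$. Otherwise its fundamental group, which injects
into $\pi_1(M)$, would inject into the cocompact Kleinian group $\pi_1(\orb)$.
Thus every splitting has positive weight. If $\Sigma$ is a link, the weight is
also even, since it counts the endpoints of the arcs of $\Sigma\cap K$.

Suppose that $M$ has an $m$-splitting. Among the $m$-splittings of least
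weight, choose one with the fewest tori, and call it \emph{minimal}. In the
next three lemmas $(K,K')$ is a minimal $m$-splitting, $T=\partial K$ and
$w=\wt T$. Note that $(K',K)$ is then minimal too.
\end{para}

\begin{lemma}\label{minimal}
\leavevmode
\begin{enumerate}[(1)]
\item If a disk $D$ meets $T$ exactly in $\partial D$, then $\partial D$
bounds a disk $E\subset T$ with $\wt E\le\wt D$.
\item If $h(M)\ge4m$, then $s(K)>m$ or $s(K')>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T$ is incompressible, $\partial D$ bounds a disk $E\subset T$. The
sphere $D\cup E$ bounds a ball, and by incompressibility this ball contains no
component of $T-E$. So $T$ is isotopic in $M$ to $(T-E)\cup D$, and minimality
gives $\wt E\le\wt D$.

(2) Some set of at most $m$ components of $K$ already carries a subspace of
$H_2(M)$ of dimension at least $m$. Any further component could be given to
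$K'$, which would remove tori without increasing the weight. Hence
$c(K)\le m$, and likewise $c(K')\le m$. By Lemma \ref{count},
\[
4m\le h(M)\le s(K)+s(K')+2m-1,
\]
so $s(K)+s(K')>2m$.
\end{proof}

By \ref{weight} and Lemma \ref{minimal}(1), Proposition \ref{pages} applies to
$K$. Fix the pages that it provides. Call a page $P$ \emph{essential} if
$\partial_hP$ contains a loop that is non-contractible in $M$. By Proposition
\ref{pages}(3), every component of $\partial_hP$ then contains such a loop.

\begin{lemma}\label{transfer}
Suppose that one of the pages of $K$ is essential. If $k$ is a positive
integer with $s(K)>k$ and $s(K')\ge k$, then $M$ has a $k$-splitting of weight
less than $w$.
\end{lemma}

\begin{proof}
Let $P$ be an essential page of $K$, and put $F=\partial_hP$ and
$L=\overline{K-P}$. The space $H_2(K,L)\cong H_2(P,\partial_vP)$ has dimension
at most $1$, and $L'\supset K'$. So (\ref{monotone}) gives $s(L),s(L')\ge k$.
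By Lemma \ref{discard}, it suffices to show that
\[
\partial L=\overline{T-F}\cup\partial_vP
\]
consists of spheres and tori, and that the tori have total weight less than
$w$.

Call a curve of $\partial F$ \emph{trivial} if it is contractible in $M$, or
equivalently if it bounds a disk in $T$. As $P$ is essential, such a disk
contains no component of $F$, and is therefore a component of
$\overline{T-F}$. Let $F^+$ be the union of $F$ with all these disks. No curve
of $\partial F^+$ is trivial, so $F^+$ and $\overline{T-F^+}$ consist of
annuli and tori.

Each component of $\partial_vP$ is a disk or an annulus, so its boundary
curves are all trivial or all non-trivial. The components of the first kind,
together with the disks just added, form spheres. Those of the second kind are
annuli of weight $0$. Together with $\overline{T-F^+}$ they form tori, of
total weight $w-\wt F^+$.

It remains to see that $\wt F^+>0$, and this follows from Proposition
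\ref{pages}(2). Any disk that was added has positive weight. If none was
added, then $\chi(F)=0$ while $e(F)>0$, so $F$ has positive weight.
\end{proof}

The next estimate, and the exchange of disks that proves it, are adapted from
\cite[Section 8]{Sh1}. So is the use of both sides when $w=2$ in Proposition
\ref{volume}.

\begin{lemma}\label{estimate}
If none of the pages of $K$ is essential, then
$e(\partial G_K)\ge\min(2,w/2)$.
\end{lemma}

\begin{proof}
All components of $\partial G_K$ have $e\ge0$, and one of genus at least $2$
would have $e\ge2$. We may therefore assume that they are all spheres or tori.

Let $F$ be the union of the surfaces $\partial_hP$ over the pages $P$ of $K$.
Every curve of $\partial F$ bounds a disk in $T$. From each component $T_i$ of
$T$ remove the interiors of the maximal such disks. This leaves a connected
surface $Y_i$ of genus $1$ whose interior misses $\partial F$. Since $Y_i$
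contains loops that are non-contractible in $M$, it does not lie in $F$. It
therefore lies in a component $Q_i$ of $\partial G_K$. This component must be
a torus, obtained from $Y_i$ by attaching a disk to each boundary curve. In
particular the $Q_i$ are distinct.

The interior of each attached disk can be pushed into the interior of $G_K$
without changing its weight. By Lemma \ref{minimal}(1), that weight is at
least the weight of the disk in $T_i$ with the same boundary. Hence
$\wt Q_i\ge\wt T_i$, and (\ref{euler}) gives
$e(\partial G_K)\ge\sum_ie(Q_i)\ge w/2$.
\end{proof}

\begin{proposition}\label{volume}
Let $m\in\{1,2\}$, and suppose that $h(M)\ge4m$ and that $M$ has an
$m$-splitting. Then $\vol\orb\ge\voct/4$. If $\Sigma$ is a link, then
$\vol\orb\ge m\voct/2$.
\end{proposition}

\begin{proof}
Take a minimal $m$-splitting $(K,K')$, of weight $w$. By Lemma
\ref{minimal}(2) we may assume that $s(K)>m$. Lemma \ref{transfer} with $k=m$
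then shows that none of the pages of $K$ is essential. By Lemma \ref{estimate}
and Proposition \ref{pages}(4),
\[
\vol\orb\ge\voct\min(1,w/4).
\]
By \ref{weight}, $w$ is positive, and it is even if $\Sigma$ is a link. This
proves the proposition except when $\Sigma$ is a link, $m=2$ and $w=2$.

In that case $M$ has no $1$-splitting of weight less than $w$, again by
\ref{weight}. Since $s(K')>1$, we may apply Lemma \ref{transfer} to $(K',K)$
with $k=1$, and conclude that none of the pages of $K'$ is essential either.
Lemma \ref{estimate} gives $e(\partial G_K)\ge1$ and
$e(\partial G_{K'})\ge1$, and Proposition \ref{pages}(4) gives
$\vol\orb\ge\voct$.
\end{proof}

\section{Homology of the underlying manifold}\label{underlying}

\begin{proof}[Proof of Proposition B]
By Lemma \ref{gromov}, each hyperbolic piece of $M$ has volume at most
$\vol\orb$. If $M$ is itself hyperbolic, all four assertions follow from
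\ref{quoted}(a). Assume then that every hyperbolic piece has a cusp.

Suppose that $\vol\orb<1.83$ and $h(M)\ge4$. By \ref{quoted}(b) there are no
hyperbolic pieces, so Proposition \ref{exists} provides a $1$-splitting.
Proposition \ref{volume} gives $\vol\orb\ge\voct/4>0.915$. If the singular set
is a link it gives $\vol\orb\ge\voct/2>1.83$, a contradiction. This proves the
first three assertions.

Now suppose that the singular set is a link, $\vol\orb\le3.44$ and
$h(M)\ge8$. By \ref{quoted}(c) and (d), every hyperbolic piece $V$ has exactly
one cusp and satisfies $h(V)\le5$. Proposition \ref{exists} provides a
$2$-splitting, and Proposition \ref{volume} gives $\vol\orb\ge\voct>3.44$.
This contradiction proves the last assertion.
\end{proof}

\section{The bound for orbifold homology}\label{last}

Branched coverings along a null-homologous singular link are used for volume
estimates in \cite[Section 3]{AF}. Here we first delete a few components to
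make the link null-homologous.

\begin{proof}[Proof of Proposition A]
Put $M=|\orb|$, and let $L$ be the union of the singular components of even
order. The group $\pi_1(\orb)$ is obtained from $\pi_1(M-\Sigma)$ by killing
the $p$th power of the meridian of each component of order $p$. Hence
$H_1(\orb)\cong H_1(M-L)$.

From the classes of the components of $L$, choose a basis for the subspace of
$H_1(M)$ that they span. Express $[L]$ in this basis, and delete from $L$ the
components that occur. At most $h(M)$ components are deleted, and the
remaining link $L_0$ has $[L_0]=0$. The kernel of $H_1(M-L)\to H_1(M-L_0)$ is
spanned by the meridians of the deleted components, so
\[
\dim H_1(\orb)\le h(M)+h(M-L_0).
\]
If $L_0$ is empty, take $\torb=\orb$.

Otherwise, intersection with a mod $2$ chain bounded by $L_0$ defines a
homomorphism $H_1(M-L_0)\to\ZZ_2$ that is non-zero on every meridian of $L_0$.
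Its composition with $H_1(\orb)\to H_1(M-L_0)$ defines a two-sheeted covering
$\torb$ of $\orb$, and $|\torb|$ is a double covering of $M$ branched along
$L_0$. Let $\orb_0$ be the orbifold with underlying space $M$ and singular set
$L_0$, all of order $2$. The manifold $|\torb|$ is a two-sheeted covering of
$\orb_0$, so $\pi_1(\orb_0)$ is generated by $\pi_1(|\torb|)$ and one more
element. Therefore $h(M-L_0)=\dim H_1(\orb_0)\le1+h(|\torb|)$.
\end{proof}

\begin{proof}[Proof of Proposition C]
Let $\torb$ be given by Proposition A. Its singular set is a link, its
underlying manifold is irreducible, and $\vol\torb\le2\vol\orb$. Applying
Proposition B to $\orb$ and $\torb$, and then Proposition A, we obtain the
following upper bounds.
\[
\begin{array}{c|c|c|c|c}
\vol\orb&\vol\torb&h(|\orb|)&h(|\torb|)&\dim H_1(\orb)\\ \hline
1.72&3.44&5&7&13\\
1.22&2.44&3&7&11\\
0.61&1.22&3&3&7
\end{array}
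\]
The last column is the assertion of the proposition.
\end{proof}

\end{document}
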